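\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\ls}{\lesssim}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}[1]{\frac1{|#1|}\int_{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Single Annulus Estimates for Hilbert Transforms and Maximal Functions along Polynomial Curves with Two-variable Measurable Coefficients
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Hilbert transform, maximal function, variable curve, Lacey--Li theorem, polynomial Carleson operator.}}
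\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a polynomial version of the single annulus theorem of Lacey and Li. For every $d$ there is $p_d<\infty$ such that the maximally truncated Hilbert transform and the maximal function along the curves $(t,U_1t+\dots+U_dt^d)$, restricted to one frequency annulus in the second variable, are bounded on $L^p(\R^2)$ for $p_d<p<\infty$. Here $U_1,\dots,U_d$ are arbitrary measurable functions of both variables. Necessarily $p_d\ge d+1$; we do not determine the best value. For each fixed choice of coefficients, we also show that a single annulus $L^q$ bound for the maximal function implies the single annulus $L^p$ bound for the Hilbert transform for all $p>q$. Finally, the first result persists when a term $U_0\gamma(t)$ with a general curve $\gamma$ is added.
\end{abstract}

\section{Introduction}

This article concerns the Hilbert transform and the maximal function along plane curves that vary measurably from point to point. For $z=(x,y)\in\R^2$, let $\Gamma_z:\R\to\R$ satisfy $\Gamma_z(0)=0$. For $0<\varepsilon_0\le\infty$, put
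\begin{align*}
H^{\varepsilon_0}_\Gamma f(z)&:=\sup_{0<\varepsilon_1<\varepsilon_2<\varepsilon_0}
\left|\int_{\varepsilon_1<|t|<\varepsilon_2}f(x-t,y-\Gamma_z(t))\,\frac{dt}{t}\right|,\\
M^{\varepsilon_0}_\Gamma f(z)&:=\sup_{0<|\varepsilon|<\varepsilon_0}
\left|\frac1\varepsilon\int_0^\varepsilon f(x-t,y-\Gamma_z(t))\,dt\right|.
\end{align*}
The absolute value in $M^{\varepsilon_0}_\Gamma$ is outside the integral, so the usual maximal function corresponds to $M^{\varepsilon_0}_\Gamma|f|$.

When $\Gamma_z(t)=U(z)t$ with $U$ Lipschitz and $\varepsilon_0$ small, these operators are the subject of the conjectures of Stein and Zygmund; see \cite{LL2,DP}. A proof of Stein's conjecture in $L^2$ appeared recently in \cite{OA}. If $U$ is only measurable, both operators can be unbounded on every $L^p$ with $p<\infty$. What survives is an estimate on a single frequency annulus. Fix a nonzero smooth function $\psi$ supported in $\{1/4\le|\eta|\le4\}$, and let $P_k$ be the Fourier multiplier $\psi(2^{-k}\eta)$ in the second variable.

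\begin{theorem}[\cite{LL1}]\label{thmLL}
Let $\Gamma_z(t)=U(z)t$ with $U$ measurable, and let $2<p<\infty$. The principal value Hilbert transform along $\Gamma$, composed with $P_k$, is bounded on $L^p(\R^2)$ uniformly in $U$ and $k$.
\end{theorem}

Bakas, Di Plinio, Parissis and Roncal \cite{BDPR} extended this to hyperplanes. There is a parallel theorem in the presence of curvature.

\begin{theorem}[\cite{MR,GHLR,LSY}]\label{thmcurved}
Let $\Gamma_z(t)=U(z)\gamma(t)$ with $U$ measurable, where $\gamma(t)$ is $|t|^\alpha$ or $\operatorname{sgn}(t)|t|^\alpha$ and $0<\alpha\ne1$. Then the conclusion of Theorem \ref{thmLL} holds, and $M^\infty_\Gamma$ is bounded on $L^p(\R^2)$ for $p>2$.
\end{theorem}

The maximal estimate is due to Marletta and Ricci \cite{MR}, and the singular integral estimate to Guo, Hickman, Lie and Roos \cite{GHLR}. Liu, Song and Yu \cite{LSY} extended both to general curves $\gamma$ with suitable smoothness and curvature.

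The two theorems have different proofs. The first rests on time-frequency analysis and the orthogonality of straight wave packets. The second rests on decay supplied by local smoothing. This leads to the following question: {\it is there a single annulus estimate when the curve has both a linear term and curved terms, with independent measurable coefficients?} The basic case is
\begin{equation}\label{poly}
\Gamma_z(t)=U_1(z)t+U_2(z)t^2+\dots+U_d(z)t^d .
\end{equation}

Neither method applies to \eqref{poly}. This class of curves is invariant under all shears $(x,y)\mapsto(x,y+Q(x))$ with $\deg Q\le d$, so there is no decay in the coefficients. Distinct polynomial graphs can be tangent, so their wave packets are not orthogonal. Zahl's sharp maximal estimate for $\delta$-neighborhoods of curves \cite{Z} loses a factor $\delta^{-\epsilon}$, and Besicovitch sets show that it must lose something. Moreover, testing on $g(x)e^{-iy}w(y/R)$ and letting $R\to\infty$ shows that a positive answer in $L^p$ contains the $L^p$ bound for the polynomial Carleson operator, a theorem of Lie \cite{L1} (see also \cite{ZK}). For coefficients depending on $x$ alone we refer to \cite{B,BT,G,L2}, and for families with cinematic curvature to \cite{CGY,Z}. To our knowledge, no single annulus bound was known for any finite $p$ even for $U_1(z)t+U_2(z)t^2$.

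Our first main result answers the question.

\medskip
\noindent{\bf Theorem A.} {\it For every $d\ge1$ there is $p_d<\infty$ with the following property. Let $\Gamma$ be given by \eqref{poly} with measurable $U_1,\dots,U_d:\R^2\to\R$, and let $p_d<p<\infty$. Then, for all $k\in\Z$ and $f\in L^p(\R^2)$,
\begin{enumerate}
\item[\rm(i)] $\|H^\infty_\Gamma P_kf\|_{L^p(\R^2)}\le C\|f\|_{L^p(\R^2)}$;
\item[\rm(ii)] $\|M^\infty_\Gamma P_kf\|_{L^p(\R^2)}\le C\|f\|_{L^p(\R^2)}$,
\end{enumerate}
where $C$ depends only on $d$, $p$ and $\psi$.}
\medskip

Taking $\psi=1$ on $\{1/2\le|\eta|\le2\}$ gives the usual form of these estimates, with the Littlewood--Paley piece of $f$ on both sides. The method of rotations gives a version in every dimension.

\begin{corollary}\label{cor}
Let $\Omega\in L^1(S^{n-1})$ be odd, and let $P_k$ act in the last variable of $\R^{n+1}$. For $p_d<p<\infty$,
\[
\bigg\|\sup_{\Gamma,\ \varepsilon_1<\varepsilon_2}\Big|\int_{\varepsilon_1<|t|<\varepsilon_2}P_kf(x-t,y-\Gamma(t))\frac{\Omega(t/|t|)}{|t|^n}\,dt\Big|\bigg\|_{L^p(\R^{n+1})}\le C\|\Omega\|_1\|f\|_{L^p(\R^{n+1})},
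\]
where $\Gamma$ runs over all real polynomials on $\R^n$ of degree at most $d$ with $\Gamma(0)=0$.
\end{corollary}

The second main result holds for each individual field of curves and in the whole range of exponents. It says that, on one annulus, the maximal function controls the Hilbert transform.

\medskip
\noindent{\bf Theorem B.} {\it Let $\Gamma$ be as in Theorem A. Let $0<\varepsilon_0\le\infty$, $k\in\Z$ and $1\le q<p<\infty$. Suppose that
\begin{equation}\label{hyp}
|\{M^{\varepsilon_0}_\Gamma P_kf>\alpha\}|\le C_0\alpha^{-q}|E|\qquad\text{whenever }|f|\le\mathbf 1_E\text{ and }\alpha>0 .
\end{equation}
Then $\|H^{\varepsilon_0}_\Gamma P_kf\|_{L^p(\R^2)}\le C\|f\|_{L^p(\R^2)}$, where $C$ depends only on $d,p,q,C_0$ and $\psi$.}
\medskip

The third result treats general curves, under a higher order analogue of the hypothesis in \cite{LSY}.

\smallskip
{\bf Hypothesis on curves (H.).} The function $\gamma\in C(\R)\cap C^{4d+11}(\R^+)$ is odd or even, vanishes at $0$, and is positive on $\R^+$. There are $c,C>0$ such that, for all $t>0$,
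\begin{enumerate}
\item[(i)] $|t^j\gamma^{(j)}(t)|\le C\gamma(t)$ for $1\le j\le4d+11$;
\item[(ii)] $t\gamma'(t)\ge c\gamma(t)$ and $|t^{d+1}\gamma^{(d+1)}(t)|\ge c\gamma(t)$;
\item[(iii)] $t^2|(\gamma^{(d+2)}/\gamma^{(d+1)})'(t)|\ge c$.
\end{enumerate}
For example, $|t|^\alpha$ and $\operatorname{sgn}(t)|t|^\alpha$ satisfy {\bf(H.)} if $\alpha>0$ and $\alpha\notin\{1,\dots,d+1\}$.

\medskip
\noindent{\bf Theorem C.} {\it For every $d\ge1$ there is $\tilde p_d<\infty$ such that, if $\gamma$ satisfies {\bf(H.)}, both estimates of Theorem A hold for $\tilde p_d<p<\infty$ and
\[
\Gamma_z(t)=U_0(z)\gamma(t)+U_1(z)t+\dots+U_d(z)t^d
\]
with measurable $U_0,\dots,U_d$. The constant may now also depend on $\gamma$.}

\begin{remark}
Theorem A fails for $p\le d+1$; see Subsection 3.3. The exponent $p_d$ given by our proof is much larger than $d+1$. In particular, Theorems A and C do not recover the sharp range $p>2$ of Theorems \ref{thmLL} and \ref{thmcurved}. We do not know whether Theorem A holds for all $p>d+1$. By Theorem B, it would be enough to prove this for the maximal function. The projection $P_k$ cannot be removed from (i), by Karagulyan's example \cite{K}, or from (ii), because of Nikodym sets.
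\end{remark}

\begin{remark}
The new ingredient is Proposition \ref{cover}. Suppose that $|f|\le1$ has its frequencies in one annulus. Then all polynomial arcs, of all lengths, on which the average of $f$ exceeds $\sigma$ lie close to a family of arcs of total length at most $\sigma^{-a}\|f\|_2^2$. For lines, this is a form of Bessel's inequality. In higher degree we replace orthogonality by induction on an energy, which measures the averages of $f$ over the vertical translates of an arc. Where two arcs of nearly equal energy meet, whether they cross or touch, some shorter arc has larger energy. So arcs of a given energy are either disjoint or can be charged to arcs of higher energy.

The passage to the Hilbert transform follows the scheme of Carleson's original proof \cite{Ca}, in which the scales are split according to the size of the coefficients and an exceptional set is removed for each size. We combine it with Petermichl's dyadic shift \cite{P}. No local smoothing or Kakeya estimate is used.
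\end{remark}

Section 2 proves the covering estimate. Section 3 proves Theorem A, using Theorem B for part (i), and also Corollary \ref{cor}. Sections 4 and 5 prove Theorems B and C.

We write $A\ls B$ if $A\le CB$ with $C$ independent of the essential variables, and $A\approx B$ if $A\ls B\ls A$. The average of $g$ over an interval $I$ is $g_I$. A dilation in $y$ reduces all the theorems to the case $k=0$, which we assume from now on.

\section{A key covering estimate}

A \emph{dyadic grid} consists, for some $s>0$ and each $j\in\Z$, of a partition of $\R$ into half-open intervals of length $s2^j$. Each interval is the union of two intervals of the grid, its children. Fix a grid, and let $I^{(m)}$ be the $m$-th ancestor of $I$. Let $\cP$ be the space of real polynomials of degree at most $d$, and put $\|D\|_I:=\sup_I|D|$. A \emph{tile} is a pair $(I,Q)$ with $I$ dyadic and $Q\in\cP$.

We call $f\in L^2(\R^2)$ \emph{admissible} if $|f|\le1$ and each $f(x,\cdot)$ is continuous with Fourier transform supported in $\{1/4\le|\eta|\le4\}$. Then $|\partial_yf|\ls1$. All constants in this section depend only on $d$.

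\begin{proposition}\label{cover}
There is $a=a(d)$ with the following property. For every admissible $f$ and $0<\sigma\le1/2$, there is a countable family $\cB$ of tiles $B=(I_B,Q_B)$ such that
\[
\sum_{B\in\cB}|I_B|\le\sigma^{-a}\|f\|_2^2,
\]
and such that every tile $(I,Q)$ with $\big|\avg If(x,Q(x))\,dx\big|>\sigma$ satisfies
\[
I\subset I_B\quad\text{and}\quad\|Q-Q_B\|_I\le\sigma^{-a}\qquad\text{for some }B\in\cB .
\]
\end{proposition}

We begin with some facts on polynomials. There is $L=L(d)\ge1$ such that, for $D\in\cP$,
\begin{equation}\label{polys}
\|D\|_{I^{(1)}}\le L\|D\|_I,\qquad \|D'\|_I\ls\frac{\|D\|_I}{|I|},\qquad |D(x)|\ls\Big(1+\frac{\dist(x,I)}{|I|}\Big)^d\|D\|_I .
\end{equation}
Put $\osc_ID:=\sup_ID-\inf_ID$ and $\delta_I(D):=\max\{\inf_I|D|,\osc_ID\}$. Then
\[
\tfrac12\|D\|_I\le\delta_I(D)\le2\|D\|_I .
\]
We use $\delta_I$ because $\inf_I|D|$ can only increase when $I$ shrinks. Consequently, if $J$ is a child of $I$, then
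\begin{equation}\label{entry}
\delta_J(D)\le\rho<\delta_I(D)\quad\Longrightarrow\quad\osc_ID>\rho\ \text{ and }\ \|D\|_I\le2L\rho .
\end{equation}

\begin{lemma}\label{vdc}
Let $\Phi$ be a $C^1$ function from $\R$ to a Hilbert space. If $D\in\cP$ and $\osc_ID\ge\rho\ge1$, then
\[
\Big\|\avg I\Phi'(D(x))\,dx\Big\|\ls\rho^{-1/d}\sup_{|s|\le\|D\|_I}\big(\|\Phi(s)\|+\|\Phi'(s)\|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $|I|=1$, so $\|D'\|_I\ge\rho$. The set where $|D'|<\rho^{1/d}$ is empty if $d=1$. If $d\ge2$, it has measure $\ls(\rho^{1/d-1})^{1/(d-1)}=\rho^{-1/d}$ by the Remez inequality. The rest of $I$ is a union of $O(d)$ intervals on which $D'$ is monotone. On each of them, write $\Phi'(D)=(\Phi\circ D)'/D'$ and integrate by parts.
\end{proof}

Next we define the energy. Let $X:=L^2(\R,(1+b^2)^{-1}db)$, with norm $\|\cdot\|$, and let $\tau_su(b):=u(b+s)$. Then $\|\tau_su\|\ls(1+|s|)\|u\|$. Hence convolution with a Schwartz function is bounded on $X$.

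Let $u$ be bounded, with spectrum in $\{1/4\le|\eta|\le4\}$. Then $u$, $u'$ and a primitive of $u$ are the convolutions of $u$ with three fixed Schwartz functions. It follows that
\begin{equation}\label{band}
|u(0)|\ls\|u\|,\qquad\|\tau_su-\tau_{s'}u\|\ls|s-s'|\sup_{s''\in[s,s']}\|\tau_{s''}u\|,
\end{equation}
and that $\tau_su=\Phi'(s)$ for a $C^1$ function $\Phi:\R\to X$ with $\|\Phi(s)\|\ls\|\tau_su\|$.

Fix an admissible $f$. For a tile $(I,Q)$, put
\[
F_Q(x):=f(x,Q(x)+\cdot)\in X,\qquad F_{I,Q}:=\avg IF_Q(x)\,dx,\qquad e(I,Q):=\|F_{I,Q}\|^2 .
\]
Then $e(I,Q)\le\min\{\pi,|I|^{-1}\|f\|_2^2\}$. For fixed $Q$, the averages $F_{I,Q}$ form an $X$-valued martingale. Also, $F_{Q+D}(x)=\tau_{D(x)}F_Q(x)$.

\medskip
\noindent{\bf Selection of tiles.} Put $\Lambda:=8L$. Let $A\ge1$ and $1<\kappa\le\min\{2,\Lambda^{1/d}\}$ be constants to be fixed below, and set
\[
\rho_m:=A\Lambda^m,\qquad t_i:=\pi\kappa^{-i}.
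\]
We construct families of tiles $\cB_1,\cB_2,\dots$ in turn. We say that $B\in\cB_j$ \emph{covers $(I,Q)$ at stage $i\ge j$} if
\[
I\subset I_B^{(i-j)}\quad\text{and}\quad\delta_I(Q-Q_B)\le\rho_{i-j}.
\]
A tile is \emph{$i$-free} if no member of $\cB_1\cup\dots\cup\cB_{i-1}$ covers it at stage $i$.

The members of $\cB_i$ are chosen among the $i$-free tiles with $e>t_i$. The lengths of these tiles are bounded above, and we go through the lengths in decreasing order. For each interval $I$, consider those tiles $(I,Q)$ that are not covered at stage $i$ by a previously chosen member of $\cB_i$. Add to $\cB_i$ a maximal set of them whose polynomials satisfy $\delta_I(Q-Q')>A$ pairwise. The family $\cB_i$ is countable, and:
\begin{enumerate}
\item[(S1)] every tile with $e>t_i$ is covered at stage $i$ by a member of $\cB_1\cup\dots\cup\cB_i$;
\item[(S2)] if $B\ne B'$ belong to $\cB_i$ and $I_B\subset I_{B'}$, then $\delta_{I_B}(Q_B-Q_{B'})>A$.
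\end{enumerate}
For $i\le0$, no tile has $e>t_i$. The next lemma says that the energy grows slowly as one moves away from a free tile.

\begin{lemma}\label{free}
Let $(I,Q)$ be $i$-free and let $k\ge1$. If $I\subset J^{(k)}$ and $\|Q'-Q\|_I\le\rho_k/4$, then $e(J,Q')\le\kappa^kt_i$.
\end{lemma}

\begin{proof}
Otherwise $e(J,Q')>t_{i-k}$. By (S1), some $B\in\cB_j$ with $m:=i-k-j\ge0$ covers $(J,Q')$ at stage $i-k$. Then $I\subset J^{(k)}\subset I_B^{(m+k)}$, and \eqref{polys} gives
\[
\|Q-Q_B\|_I\le\rho_k/4+2L^k\rho_m\le\rho_{m+k}/2 .
\]
Thus $B$ covers $(I,Q)$ at stage $i$. Since $j<i$, this is a contradiction.
\end{proof}

For $K\ge1$, let $\operatorname{ch}_K(I)$ be the set of the $2^K$ descendants of $I$ of generation $K$. Put
\begin{equation}\label{V}
V_K(I,Q):=2^{-K}\!\!\sum_{J\in\operatorname{ch}_K(I)}\!\!\|F_{J,Q}-F_{I,Q}\|^2=2^{-K}\!\!\sum_{J\in\operatorname{ch}_K(I)}\!\!e(J,Q)-e(I,Q).
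\end{equation}
We now show that a free tile of large energy that approaches a curve forces the martingale along that curve to move.

\begin{lemma}\label{move}
One can choose $A$, an integer $K_0\ge2$ and $c_1>0$, independently of $\kappa$, so that the following holds. Let $(I,Q)$ be $i$-free with $e(I,Q)\ge t_i/2$. Let $m\ge0$ and $Q_0\in\cP$, and suppose that
\[
\delta_J(Q-Q_0)\le\rho_m<\delta_I(Q-Q_0)\quad\text{for some child $J$ of $I$}.
\]
Then $V_K(I,Q_0)\ge c_1\rho_m^{-2}t_i$, where $K:=K_0(m+1)$.
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $A$, $K_0$ or $\kappa$. Write $D:=Q-Q_0$, $\rho:=\rho_m$ and $t:=t_i$. By \eqref{entry}, $\osc_ID>\rho$ and $\|D\|_I\le2L\rho=\rho_{m+1}/4$.

For $x\in J'\in\operatorname{ch}_k(I)$, let $G_k(x):=F_{J',Q_0}$, and let $D_k(x)$ be the value of $D$ at the center of $J'$. Thus $G_0=F_{I,Q_0}$ and $|D-D_k|\ls2^{-k}\rho$ on $I$. If $|s|\le2L\rho$, then $\|Q_0+s-Q\|_I\le\rho_{m+2}/4$. So Lemma \ref{free} gives
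\begin{equation}\label{Gk}
\|\tau_sG_k(x)\|^2=e(J',Q_0+s)\le\kappa^{k+m+2}t\qquad(|s|\le2L\rho).
\end{equation}
Define
\[
Y_k:=\avg I\tau_{D_k(x)}F_{Q_0}(x)\,dx=\avg I\tau_{D_k}G_k\,dx=\avg I\tau_{D_k}G_{k+1}\,dx .
\]
Since $|\partial_yf|\ls1$, we have $Y_k\to F_{I,Q}$. By \eqref{band}, \eqref{Gk} and $\kappa\le2$,
\[
\|F_{I,Q}-Y_K\|\le\sum_{k\ge K}\avg I\|(\tau_{D_{k+1}}-\tau_{D_k})G_{k+1}\|\,dx\ls\rho\,2^{(m-K)/2}\sqrt t .
\]
Now split
\[
Y_K=\avg I\tau_{D_K}(G_K-G_0)\,dx+\avg I(\tau_{D_K}-\tau_D)G_0\,dx+\avg I\tau_DG_0\,dx .
\]
The first term has norm $\ls\rho V_K(I,Q_0)^{1/2}$. By \eqref{band} and \eqref{Gk}, the second has norm $\ls\rho\,2^{m/2-K}\sqrt t$. By Lemma \ref{vdc} and \eqref{Gk}, the third has norm
\[
\ls\rho^{-1/d}\kappa^{(m+2)/2}\sqrt t\ls A^{-1/d}\sqrt t,
\]
where we used $\kappa\le\Lambda^{1/d}$. Altogether,
\[
\sqrt{t/2}\le\|F_{I,Q}\|\le C\rho V_K(I,Q_0)^{1/2}+C\big(A^{-1/d}+A(2\Lambda)^m2^{-K_0(m+1)/2}\big)\sqrt t .
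\]
Choose $A$, and then $K_0$, so large that the last term is at most $\sqrt t/4$ for all $m\ge0$.
\end{proof}

We now fix $\kappa$ so close to $1$ that
\begin{equation}\label{kappa}
\kappa^{K_0}-\kappa^{-1}<c_1A^{-2}.
\end{equation}
Let $B\in\cB_i$. We call $I\subset I_B$ \emph{active for $B$} if, for every dyadic $I'$ with $I\subset I'\subset I_B$, the tile $(I',Q_B)$ is $i$-free and $e(I',Q_B)\ge t_i/\kappa$. In particular, $I_B$ is active for $B$.

\begin{lemma}\label{sep}
If $I$ is active for two distinct tiles $B,B'\in\cB_i$, then $\delta_I(Q_B-Q_{B'})>A$.
\end{lemma}

\begin{proof}
We may assume that $I_B\subset I_{B'}$. By (S2), the inequality holds on $I_B$. If it fails on $I$, there are an interval $I'$ with $I\subsetneq I'\subset I_B$ and a child $J$ of $I'$ such that
\[
\delta_J(Q_B-Q_{B'})\le A<\delta_{I'}(Q_B-Q_{B'}).
\]
The interval $I'$ is active for both tiles. Lemma \ref{move} with $m=0$ gives $V_{K_0}(I',Q_{B'})\ge c_1A^{-2}t_i$. On the other hand, \eqref{V} and Lemma \ref{free}, applied to $(I',Q_{B'})$, give $V_{K_0}(I',Q_{B'})\le(\kappa^{K_0}-\kappa^{-1})t_i$. This contradicts \eqref{kappa}.
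\end{proof}

\begin{lemma}\label{count}
Let $N_i:=\sum_{B\in\cB_i}|I_B|$. There is $C_1=C_1(d)$ such that
\[
N_i\le C_1^i\|f\|_2^2+\sum_{m=1}^{i-1}C_1^mN_{i-m}\qquad(i\ge1).
\]
\end{lemma}

\begin{proof}
Write $t:=t_i$. For $B\in\cB_i$, let $\mathcal J_B$ be the set of maximal dyadic subintervals of $I_B$ that are not active for $B$. Let $Z_B$ be the part of $I_B$ outside these intervals. Let $\mathcal J_B^*$ consist of those $J\in\mathcal J_B$ for which $(J,Q_B)$ is not $i$-free.

The other members of $\mathcal J_B$ satisfy $e(J,Q_B)<t/\kappa$. By Lemma \ref{free}, $e(J,Q_B)\le\kappa t$ whenever $J$ or its parent is active. By Lebesgue's differentiation theorem,
\begin{equation}\label{ZB}
t/\kappa\le\|F_{Q_B}(x)\|^2\le\kappa t\qquad\text{for a.e. }x\in Z_B .
\end{equation}
Jensen's inequality therefore gives
\[
t|I_B|\le\sum_{J\in\mathcal J_B}|J|\,e(J,Q_B)+\int_{Z_B}\|F_{Q_B}\|^2\,dx\le\frac t\kappa|I_B|+\kappa t\Big(|Z_B|+\sum_{J\in\mathcal J_B^*}|J|\Big).
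\]
Hence
\begin{equation}\label{split}
N_i\ls\sum_{B\in\cB_i}|Z_B|+\sum_{B\in\cB_i}\sum_{J\in\mathcal J_B^*}|J| .
\end{equation}

\noindent{\bf The first sum in \eqref{split}.} Suppose that $x\in Z_B\cap Z_{B'}$ with $B\ne B'$. Applying Lemma \ref{sep} to intervals shrinking to $x$, we get $|Q_B(x)-Q_{B'}(x)|\ge1$. By \eqref{ZB},
\[
\frac t\kappa\sum_B|Z_B|\le\iint|f(x,y)|^2\sum_B\frac{\mathbf 1_{Z_B}(x)}{1+(y-Q_B(x))^2}\,dy\,dx\ls\|f\|_2^2 .
\]
So this sum is $\ls\kappa^i\|f\|_2^2$.

\smallskip
\noindent{\bf The second sum in \eqref{split}.} Assign each pair $(B,J)$ to a tile $B_0\in\cB_{i-m}$, $m\ge1$, that covers $(J,Q_B)$ at stage $i$. Fix $m$ and $B_0$, and write $I_0:=I_{B_0}^{(m)}$ and $Q_0:=Q_{B_0}$. It suffices to show that the pairs assigned to $B_0$ contribute at most $C^m|I_{B_0}|$.

If $(B,J)$ is such a pair, then $I:=J^{(1)}$ is active for $B$, and $\|Q_B-Q_0\|_I\le2L\rho_m$. By Lemma \ref{sep} and a volume count in $\cP$, a given $J$ occurs for at most $C\Lambda^{m(d+1)}$ tiles $B$. Let $\mathcal I$ be the set of parents of the intervals $J\ne I_0$ that occur. Since $|I_0|=2^m|I_{B_0}|$, it remains to prove that
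\begin{equation}\label{pack}
\sum_{I\in\mathcal I}|I|\le C^m|I_0| .
\end{equation}
We may replace $\mathcal I$ by a nonempty finite subset.

Let $K:=K_0(m+1)$, and let $I\in\mathcal I$ come from the pair $(B,J)$. Since $I\subset I_0$ and $(I,Q_B)$ is $i$-free, we have $\delta_I(Q_B-Q_0)>\rho_m$. We also have $\|Q_B-Q_0\|_I\le\rho_K/4$. Lemmas \ref{move} and \ref{free} give
\begin{equation}\label{two}
V_K(I,Q_0)\ge c_1\rho_m^{-2}t,\qquad e(J',Q_0)\le\kappa^Kt\quad\text{whenever }I\subset J'^{(K)} .
\end{equation}
Let $\mathcal S$ be the set of dyadic $J'\subset I_0$ such that $I\subset J'^{(K-1)}$ for some $I\in\mathcal I$. This set is finite and is closed under taking parents inside $I_0$. The children of its members that are not in $\mathcal S$ form a partition of $I_0$. By \eqref{two}, each of these children $J''$ satisfies $e(J'',Q_0)\le\kappa^Kt$. Telescoping by means of \eqref{V}, we obtain
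\[
\sum_{J'\in\mathcal S}|J'|\,V_1(J',Q_0)\le\kappa^Kt|I_0| .
\]
For $I\in\mathcal I$, the number $|I|V_K(I,Q_0)$ is the sum of $|J'|V_1(J',Q_0)$ over the descendants $J'$ of $I$ of generations $0,\dots,K-1$. These descendants lie in $\mathcal S$, and each $J'$ arises from at most $K$ intervals $I$. Thus \eqref{two} yields
\[
\sum_{I\in\mathcal I}|I|\le c_1^{-1}\rho_m^2K\kappa^K|I_0|,
\]
which proves \eqref{pack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Lemma \ref{count} and induction give $N_i\le(2C_1)^i\|f\|_2^2$. If $|F_{I,Q}(0)|>\sigma$, then $e(I,Q)\ge c\sigma^2$ by \eqref{band}. Let $i\ge1$ be the least integer with $t_i<c\sigma^2$, so that $i\ls\log(1/\sigma)$. Take
\[
\cB:=\big\{(I_B^{(i-j)},Q_B):\ 1\le j\le i,\ B\in\cB_j\big\}.
\]
Its total length is $\sum_{j\le i}2^{i-j}N_j\le C^i\|f\|_2^2$. By (S1), the covering property holds with distance at most $2\rho_i\le C^i$. Finally, $C^i\le\sigma^{-a}$ for a suitable $a=a(d)$.
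\end{proof}

\section{Proof of Theorem A}

We use the Marcinkiewicz theorem in its restricted form; see \cite[Chapter V]{SW}. Let $T$ be one of our sublinear operators and let $1<s_0<p<s_1<\infty$. If
\begin{equation}\label{rwt}
|\{TP_0g>\beta\}|\le C_0\beta^{-s}|E|\qquad\text{for all }|g|\le\mathbf 1_E,\ \beta>0,\ s\in\{s_0,s_1\},
\end{equation}
then $\|TP_0g\|_p\ls C_0^{1/p}\|g\|_p$. For such $g$, the function $f:=cP_0g$ is admissible for a suitable $c=c(\psi)>0$, and $\|f\|_2^2\ls|E|$.

For $\Gamma$ as in \eqref{poly} and $z=(x,y)$, we write
\[
Q_z(x'):=y-\Gamma_z(x-x'),\qquad g_z(x'):=f(x',Q_z(x')).
\]
Thus $Q_z\in\cP$, $Q_z(x)=y$, and $g_z(x-t)=f(x-t,y-\Gamma_z(t))$.

\subsection{Proof of (ii) of Theorem A}

Let $f$ be admissible and $0<\sigma\le1$. Let $\cB$ be given by Proposition \ref{cover} at level $\sigma/2$. If $M^\infty_\Gamma f(z)>\sigma$, then $|(g_z)_W|>\sigma$ for some interval $W$ with endpoint $x$.

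Choose a dyadic length in $(\sigma|W|/8,\sigma|W|/4]$. The dyadic intervals of this length contained in $W$ cover $W$ up to a set of measure at most $\sigma|W|/2$. So one of them, say $J$, satisfies $|(g_z)_J|>\sigma/2$. Hence $J\subset I_B$ and $\|Q_z-Q_B\|_J\ls\sigma^{-a}$ for some $B\in\cB$. By \eqref{polys},
\[
\dist(x,I_B)\le8\sigma^{-1}|I_B|,\qquad|y-Q_B(x)|\ls\sigma^{-a-d}.
\]
Summing the measures of these sets over $B$, we find that
\[
|\{M^\infty_\Gamma f>\sigma\}|\ls\sigma^{-p_d}\|f\|_2^2,\qquad p_d:=2a+d+1 .
\]
Since $M^\infty_\Gamma f\le1$, this gives \eqref{rwt} for every $s\ge p_d$, and (ii) follows. \qed

\subsection{Proof of (i) of Theorem A and of Corollary \ref{cor}}

We have just verified \eqref{hyp} with $q=p_d$, $\varepsilon_0=\infty$ and a constant independent of $\Gamma$. So (i) follows from Theorem B, whose proof in Section 4 uses only Proposition \ref{cover}.

Let $H^*$ and $M^*$ be the pointwise suprema of $H^\infty_\Gamma$ and $M^\infty_\Gamma$ over all polynomials $\Gamma$ of degree at most $d$ with $\Gamma(0)=0$. On functions of the form $P_0g$, these suprema may be taken over rational coefficients. By linearization, $H^*P_0$ and $M^*P_0$ are bounded on $L^p(\R^2)$ for $p_d<p<\infty$.

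In polar coordinates, the integral in Corollary \ref{cor} equals
\[
\frac12\int_{S^{n-1}}\Omega(\theta)\int_{\varepsilon_1<|r|<\varepsilon_2}P_0f(x-r\theta,y-\Gamma(r\theta))\,\frac{dr}r\,d\theta .
\]
For fixed $\theta$, the inner integral is dominated by $H^*P_0f$, computed in the planes parallel to $(\theta,0)$ and $(0,1)$. The corollary follows from the theorems of Fubini and Minkowski. \qed

\subsection{The condition $p>d+1$ is necessary}

Choose a Schwartz function $v$ on $\R$ such that $u:=P_0v$ satisfies $u(0)=1$. Choose $c>0$ so that $\operatorname{Re}u\ge1/2$ on $[-c,c]$. Let $f(x,y):=\mathbf 1_{[-1,1]}(x)v(y)$.

For $x\ge2$ and $|y|\le cx^d$, take the curve with $Q_z(x')=y(x'/x)^d$. Then $|Q_z|\le c$ on $[-1,1]$. So both $H^\infty_\Gamma P_0f(z)$ and $M^\infty_\Gamma P_0f(z)$ are at least $1/(x+1)$. These functions belong to $L^p(\R^2)$ only if $\int_2^\infty x^{d-p}\,dx<\infty$, that is, only if $p>d+1$.

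\section{Proof of Theorem B}

In this section we abbreviate $M:=M^{\varepsilon_0}_\Gamma$. We shall use the following consequence of integration by parts. If $|\int_0^\varepsilon g|\le m\varepsilon$ for $0<\varepsilon\le\varepsilon_2$, and $w$ is absolutely continuous, then
\begin{equation}\label{parts}
\Big|\int_{\varepsilon_1}^{\varepsilon_2}g(t)w(t)\,dt\Big|\le m\Big(2\sup_{[\varepsilon_1,\varepsilon_2]}t|w(t)|+\int_{\varepsilon_1}^{\varepsilon_2}t|w'(t)|\,dt\Big).
\end{equation}

\subsection{Reduction to a dyadic shift}

Following Petermichl \cite{P}, let
\[
h:=\mathbf 1_{[0,\frac12)}-\mathbf 1_{[\frac12,1)},\qquad\tilde h:=\mathbf 1_{[0,\frac14)}-\mathbf 1_{[\frac14,\frac34)}+\mathbf 1_{[\frac34,1)} .
\]
Let $h_I$ and $\tilde h_I$ be their affine copies on $I$, still of modulus one. Put
\[
\Delta_Ig:=(gh_I)_I\,h_I,\qquad S_Ig:=(gh_I)_I\,\tilde h_I .
\]
On $I$, we have $|S_Ig|=|\Delta_Ig|=|g_J-g_I|$ for either child $J$. For a given dyadic grid, define
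\[
Sf(z):=\sup_{0<\varepsilon_1<\varepsilon_2<\varepsilon_0}\Big|\sum_{I\ni x,\ \varepsilon_1\le|I|\le\varepsilon_2}S_Ig_z(x)\Big| .
\]

For $s\in[1,2)$ and $\omega\in\{0,1\}^\Z$, consider the grid formed by the intervals
\[
s\Big(2^j[n,n+1)+\sum_{i<j}2^i\omega_i\Big),\qquad j,n\in\Z .
\]
If $\omega$ is uniformly distributed, then so is the position of $x$ in its interval of each length. Let $\varphi(t):=\int\tilde h(u)h(u-t)\,du$. This function is odd, Lipschitz and supported in $[-1,1]$, and
\[
\int_0^1\varphi(t)\,dt=\int_0^1\tilde h(u)\min\{u,1-u\}\,du=-\frac18 .
\]
It follows that
\[
\int_1^2\mathbb E_\omega\sum_{I\ni x,\ \varepsilon_1\le|I|\le\varepsilon_2}S_Ig(x)\,\frac{ds}s=\int g(x-t)\int_{\varepsilon_1}^{\varepsilon_2}\varphi(t/s)\,\frac{ds}{s^2}\,dt .
\]
The inner integral on the right equals
\[
-\frac1{8t}\mathbf 1_{\{\varepsilon_1<|t|\le\varepsilon_2\}}+\frac1{\varepsilon_1}\zeta\Big(\frac t{\varepsilon_1}\Big)-\frac1{\varepsilon_2}\zeta\Big(\frac t{\varepsilon_2}\Big),\qquad\zeta(u):=\mathbf 1_{[-1,1]}(u)\int_0^1\varphi(uv)\,dv .
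\]
For $g=g_z$, the last two terms contribute $O(Mf(z))$, by \eqref{parts}. Hence
\begin{equation}\label{red}
H^{\varepsilon_0}_\Gamma f\ls Mf+\int_1^2\mathbb E_\omega\,Sf\,\frac{ds}s .
\end{equation}
It is thus enough to estimate $S$ uniformly in the grid, which we now fix.

\subsection{An estimate along one curve}

A \emph{chain} is a sequence $J_0\supset J_1\supset\dots\supset J_N$ of dyadic intervals, each a child of the preceding one. The following lemma combines an upcrossing argument with Burkholder's inequalities.

\begin{lemma}\label{mart}
Let $|g|\le1$ on a dyadic interval $I_0$, let $\sigma,\lambda>0$, and let $2\le r<\infty$. Let $Y(g,I_0,\sigma,\lambda)$ be the set of $x$ for which there is a chain $J_0\supset\dots\supset J_N\ni x$ in $I_0$ with
\[
\max_{0\le\nu\le N}|g_{J_\nu}|\le\sigma\quad\text{and}\quad\Big|\sum_{\nu<N}S_{J_\nu}g(x)\Big|>\lambda\sigma .
\]
Then $|Y(g,I_0,\sigma,\lambda)|\le C_r(1+\sigma^{-2})\lambda^{-r}|I_0|$.
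\end{lemma}

\begin{proof}
Call $J\subset I_0$ \emph{low} if $|g_J|\le\sigma$, and \emph{high} if $|g_J|>2\sigma$. Let $\mathcal T_1$ be the set of maximal low intervals. Inductively, let $\mathcal U_n$ be the set of maximal high intervals contained in members of $\mathcal T_n$. Let $\mathcal T_{n+1}$ be the set of maximal low intervals contained in members of $\mathcal U_n$.

For $T\in\mathcal T_n$, let $\mathcal C(T)$ be the set of dyadic $J\subset T$ that are not contained in a member of $\mathcal U_n$. These families are disjoint, and every chain of low intervals lies in one of them. On each member of $\mathcal U_n$ inside $T$, the function $\sum_{J\in\mathcal C(T)}\Delta_Jg$ has modulus at least $\sigma$. By orthogonality, $\sigma^2\sum_n\sum_{J\in\mathcal U_n}|J|\le|I_0|$. Therefore
\[
\sum_n\sum_{T\in\mathcal T_n}|T|\le(1+\sigma^{-2})|I_0| .
\]

Let $\mathcal C'(T)$ consist of the members of $\mathcal C(T)$ that have a child in $\mathcal C(T)$. It is closed under taking parents inside $T$. Both children of each of its members have averages of modulus at most $6\sigma$. Hence the stopped martingale $\sum_{J\in\mathcal C'(T)}\Delta_Jg$ is bounded by $7\sigma$.

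Since $\tilde h_J$ has mean zero on each child of $J$, the partial sums of $\sum_{J\in\mathcal C'(T)}S_Jg$, in order of decreasing length, also form a martingale. It has the same square function. By Burkholder's inequalities \cite{Bu}, its maximal function has $L^r$ norm at most $C_r\sigma|T|^{1/r}$. Each sum in the definition of $Y$ is a difference of two such partial sums. Chebyshev's inequality and summation in $T$ finish the proof.
\end{proof}

\subsection{A distributional inequality}

\begin{proposition}\label{good}
Let $0<\theta<1$ and $2\le r<\infty$. There is $C=C(d,\theta,r)$ such that, for every admissible $f$, every $0<\alpha\le1$ and every $\lambda\ge1$,
\[
|\{Sf>C\lambda\alpha^{1-\theta},\ Mf\le\alpha\}|\le C\lambda^{-r}\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Since $\lambda\ge1$, we may increase $r$ and assume that $\theta r>2a+2$. For $l\ge1$, let $\cB^l$ be the family given by Proposition \ref{cover} at level $2^{-l}$. For $B\in\cB^l$ and $b\in\R$, put
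\[
g_{B,b}(x):=f(x,Q_B(x)+b),\qquad Y_{l,B,b}:=Y(g_{B,b},I_B,3\cdot2^{-l},\lambda2^{\theta l}).
\]
Define the exceptional set
\[
\mathcal E:=\bigcup_{l\ge1}\bigcup_{B\in\cB^l}\big\{(x,Q_B(x)+b):\ |b|\le2^{al},\ x\in Y_{l,B,b}\big\}.
\]
By Lemma \ref{mart} and Fubini's theorem,
\[
|\mathcal E|\ls\sum_{l\ge1}2^{al}\,2^{2l}\,(\lambda2^{\theta l})^{-r}\,2^{al}\|f\|_2^2\ls\lambda^{-r}\|f\|_2^2 .
\]

Fix $z=(x,y)\notin\mathcal E$ with $Mf(z)\le\alpha$, and write $g:=g_z$. Fix a chain $J_0\supset\dots\supset J_N\ni x$ with $|J_0|<\varepsilon_0$. We must show that
\begin{equation}\label{goal}
\Big|\sum_{\nu=1}^NS_{J_{\nu-1}}g(x)\Big|\ls\lambda\alpha^{1-\theta}.
\end{equation}
The numbers $\mu_\nu:=\max_{\nu'\le\nu}|g_{J_{\nu'}}|$ are nondecreasing and at most $\alpha$. Moreover, $|S_{J_{\nu-1}}g(x)|\le2\mu_\nu$. So we may discard the indices with $\mu_\nu=0$. We group the others according to the integer $l$ with
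\[
2^{-l}<\mu_\nu\le2^{1-l}.
\]
Here $l\ge1$ and $2^{-l}<\alpha$. Each group is an interval of integers $[\nu_1,\nu_2]$.

Consider one group. Some $J_{\nu'}$ with $\nu'\le\nu_1$ satisfies $|g_{J_{\nu'}}|>2^{-l}$. Hence there is $B\in\cB^l$ with $J_{\nu_1}\subset I_B$ and $\|Q_z-Q_B\|_{J_{\nu_1}}\le2^{al}$. Put $b:=y-Q_B(x)$. Then $|b|\le2^{al}$, and so $x\notin Y_{l,B,b}$.

The polynomial $Q_z-Q_B-b$ vanishes at $x$. By \eqref{polys} and the bound $|\partial_yf|\ls1$, there is $\nu_*=\nu_1+O(l)$ such that
\begin{equation}\label{close}
\sup_{J_\nu}|g-g_{B,b}|\le2^{-l}2^{\nu_*-\nu}\qquad(\nu_*\le\nu\le N).
\end{equation}
The indices $\nu\le\nu_*$ of the group contribute $O(l2^{-l})$ to \eqref{goal}. Suppose that $\nu_2>\nu_*$. By \eqref{close}, the averages of $g_{B,b}$ on $J_{\nu_*},\dots,J_{\nu_2}$ have modulus at most $3\cdot2^{-l}$. Using $x\notin Y_{l,B,b}$ and \eqref{close} again, we get
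\[
\Big|\sum_{\nu_*\le\nu<\nu_2}S_{J_\nu}g(x)\Big|\le\Big|\sum_{\nu_*\le\nu<\nu_2}S_{J_\nu}g_{B,b}(x)\Big|+2^{1-l}\le3\lambda2^{-(1-\theta)l}+2^{1-l}.
\]
Thus the group contributes $O(\lambda2^{-(1-\theta)l})$. Summing over the $l$ with $2^{-l}<\alpha$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $|g|\le\mathbf 1_E$, and let $f=cP_0g$ be admissible. Given $s>q$, choose $\theta$ so that $q/(1-\theta)=s$. Let $r:=\max\{s,2\}$, and let $C$ be the constant in Proposition \ref{good}.

If $\beta\ge C$, apply the proposition with $\alpha=1$ and $\lambda=\beta/C$, recalling that $Mf\le1$. If $\beta<C$, apply it with $\lambda=1$ and $\alpha=(\beta/C)^{1/(1-\theta)}$, and use \eqref{hyp} for the set $\{Mf>\alpha\}$. In both cases,
\[
|\{Sf>\beta\}|\ls(1+C_0)\beta^{-s}|E| .
\]
Thus $S$ satisfies \eqref{rwt} for every $s>q$, uniformly in the grid. So does $M$, by \eqref{hyp} and the bound $Mf\le1$. Hence $SP_0$ and $MP_0$ are bounded on $L^p(\R^2)$. We conclude by \eqref{red} and Minkowski's inequality.
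\end{proof}

\section{Proof of Theorem C}

Write $\Gamma_z=U_0(z)\gamma+\Pi_z$, where $\Pi_z$ is the polynomial part. By Theorem A, we need only consider points with $U_0(z)\ne0$. By (i) and (ii) of {\bf(H.)}, $\gamma$ increases from $0$ to $\infty$ on $\R^+$. Define $T_\ell=T_\ell(z)$ for $\ell\ge0$ by
\[
|U_0(z)|\gamma(T_\ell)=2^\ell .
\]
The same hypotheses give $1+c'\le T_{\ell+1}/T_\ell\le C'$ for some $c',C'>0$. We split all the integrals at $|t|=T_0$. Below, $f=P_0g$.

\subsection{The part $|t|\le T_0$}

Let $\chi$ be a Schwartz function whose Fourier transform equals $1$ on the support of $\psi$. Then
\[
f(x-t,y-\Gamma_z(t))=f(x-t,y-\Pi_z(t))+\int w_b(t)f(x-t,y-b-\Pi_z(t))\,db,
\]
where $w_b(t):=\chi(b-U_0\gamma(t))-\chi(b)$. For $0<|t|\le T_0$, we have
\[
|w_b(t)|+|tw_b'(t)|\ls\frac{|U_0\gamma(t)|}{1+b^2}.
\]
Also, $\int_0^{T_0}|U_0|\gamma(t)\,dt/t\ls1$, by (ii) of {\bf(H.)}. Apply \eqref{parts} on each half-line, with the weights $w_b(t)/t$ and $w_b(t)/\varepsilon$. It shows that this part of either operator is at most a constant times
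\[
H^*f(x,y)+M^*f(x,y)+\int M^*f(x,y-b)\,\frac{db}{1+b^2}.
\]
By Subsection 3.2, its $L^p$ norm is $\ls\|g\|_p$ for $p>p_d$.

\subsection{The part $|t|>T_0$}

By \eqref{parts}, this part of either operator is $\ls\sum_{\ell\ge0}\mathcal A_\ell f$, where
\[
\mathcal A_\ell f(z):=\sup_W\frac1{T_\ell}\Big|\int_Wf(x-t,y-\Gamma_z(t))\,dt\Big|
\]
and $W$ runs over the intervals in $\{T_\ell\le|t|\le T_{\ell+1}\}$. Put $\mu:=2^\ell$. We claim that there is $a'=a'(d)$ such that
\begin{equation}\label{decay}
|\{\mathcal A_\ell f>\sigma\}|\ls\mu^{-1/2}\sigma^{-a'}\|f\|_2^2\qquad(f\text{ admissible},\ 0<\sigma\le1/2).
\end{equation}
Since $\mathcal A_\ell f\ls1$ for admissible $f$, the claim and \eqref{rwt} give $\|\mathcal A_\ell P_0g\|_p\ls2^{-\ell/(2p)}\|g\|_p$ for $p>\max\{a',1\}$. This is summable in $\ell$, so Theorem C follows with $\tilde p_d:=\max\{a',p_d\}$.

\medskip
\noindent{\bf Proof of \eqref{decay}.} We use Proposition \ref{cover} in degree $d':=4d+10$, and write $a=a(d')$. Put
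\[
\vartheta:=c_0\sigma\mu^{-1/d'},\qquad R:=\sigma^{-a}\vartheta^{-d-2},\qquad\Theta_z(x'):=y-\Gamma_z(x-x'),
\]
where $c_0$ is a small constant.

Suppose that $\mathcal A_\ell f(z)>\sigma$. As in Subsection 3.1, there is a dyadic interval $J$ with
\begin{equation}\label{J}
\vartheta T_\ell/2<|J|\le\vartheta T_\ell,\qquad J\subset\{x':T_\ell\le|x-x'|\le T_{\ell+1}\},
\end{equation}
on which the average of $f(x',\Theta_z(x'))$ has modulus at least $c_2\sigma$. Here $0<c_2\le1$ is independent of $c_0$.

Let $Q$ be the Taylor polynomial of $\Theta_z$ of degree $d'$ at the center $x_J$ of $J$. By (i) of {\bf(H.)}, on $J$ we have
\[
|(\Theta_z-Q)^{(j)}|\ls\mu\vartheta^{d'+1}|J|^{-j}\le c_0\sigma|J|^{-j}\qquad(0\le j\le d+2).
\]
If $c_0$ is small, the average of $f(x',Q(x'))$ over $J$ therefore exceeds $c_2\sigma/2$ in modulus. Let $\cB$ be the covering family at this level. For some $B\in\cB$ we have $J\subset I_B$ and, with $T:=|J|/\vartheta\approx T_\ell$,
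\begin{equation}\label{jets}
\|(\Theta_z-Q_B)^{(j)}\|_J\ls\sigma^{-a}|J|^{-j}\ls RT^{-j}\qquad(0\le j\le d+2).
\end{equation}
Let $E(B,J)$ be the set of all $z$ that satisfy \eqref{J} and \eqref{jets}. Let $c_3$ be a small constant.

\smallskip
\noindent{\it Case 1: $R\le c_3\mu$.} Let $z\in E(B,J)$. Since $\Pi_z$ has degree at most $d$, on $J$ we have
\[
|\Theta_z^{(d+1)}|\approx\mu T^{-d-1},\qquad|\Theta_z^{(d+2)}|\ls\mu T^{-d-2}.
\]
By \eqref{jets}, $|Q_B^{(d+1)}|\approx\mu(\vartheta/|J|)^{d+1}$ on $J$. So $Q_B$ and a point of $J$ determine $|J|$ up to a constant factor. Thus, for fixed $B$, the intervals $J\subset I_B$ with $E(B,J)\ne\emptyset$ have bounded overlap.

Next, let $v:=\gamma^{(d+2)}/\gamma^{(d+1)}$. By \eqref{jets},
\[
v(x-x_J)=-\frac{\Theta_z^{(d+2)}(x_J)}{\Theta_z^{(d+1)}(x_J)}=-\frac{Q_B^{(d+2)}(x_J)}{Q_B^{(d+1)}(x_J)}+O\Big(\frac R{\mu T}\Big).
\]
By (iii) of {\bf(H.)}, this confines $x$ to two intervals of length $\ls TR/\mu$.

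Now let $z=(x,y)$ and $z'=(x,y')$ both lie in $E(B,J)$. Then
\[
\Theta_z-\Theta_{z'}=D+(U_0(z')-U_0(z))\gamma(x-\cdot),
\]
where $\deg D\le d$ and $D(x)=y-y'$. Taking $j=d+1$ in \eqref{jets} gives $|U_0(z)-U_0(z')|\gamma(T)\ls R$. Taking $j\le d$ then gives $|D^{(j)}(x_J)|\ls RT^{-j}$. Hence $|y-y'|\ls R$.

By Fubini's theorem, $|E(B,J)|\ls R^2\mu^{-1}\vartheta^{-1}|J|$. Summing over $J$ and $B$, we obtain
\[
|\{\mathcal A_\ell f>\sigma\}|\ls\sigma^{-3a}\vartheta^{-2d-5}\mu^{-1}\|f\|_2^2\ls\sigma^{-3a-2d-5}\mu^{-1/2}\|f\|_2^2 .
\]

\smallskip
\noindent{\it Case 2: $R>c_3\mu$.} Since $R\ls\sigma^{-a-d-2}\mu^{1/4}$, both $\mu$ and $\vartheta^{-1}$ are bounded by constant multiples of fixed powers of $1/\sigma$. Let $z\in E(B,J)$. The polynomial $y-\Pi_z(x-\cdot)$ is within $O(\mu+\sigma^{-a})$ of $Q_B$ on $J$. By \eqref{polys} in degree $d'$,
\[
\dist(x,I_B)\ls\vartheta^{-1}|I_B|,\qquad|y-Q_B(x)|\ls\vartheta^{-d'}(\mu+\sigma^{-a}).
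\]
Summing the measures of these sets over $B$ gives a bound $\ls\sigma^{-a''}\|f\|_2^2$ with $a''=a''(d)$. In the present case, this implies \eqref{decay} for a suitable $a'$. The proof of Theorem C is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{BDPR} O. Bakas, F. Di Plinio, I. Parissis and L. Roncal, Singular integrals along variable codimension one subspaces, arXiv:2211.13646.

\bibitem{B} M. Bateman, Single annulus $L^p$ estimates for Hilbert transforms along vector fields, Rev. Mat. Iberoam. 29 (2013), 1021--1069.

\bibitem{BT} M. Bateman and C. Thiele, $L^p$ estimates for the Hilbert transforms along a one-variable vector field, Anal. PDE 6 (2013), 1577--1600.

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, Ann. Probab. 1 (1973), 19--42.

\bibitem{Ca} L. Carleson, On convergence and growth of partial sums of Fourier series, Acta Math. 116 (1966), 135--157.

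\bibitem{CGY} M. Chen, S. Guo and T. Yang, A multi-parameter cinematic curvature, arXiv:2306.01606.

\bibitem{DP} F. Di Plinio and I. Parissis, Maximal directional singular integrals, arXiv:2610.02483.

\bibitem{G} S. Guo, Single annulus estimates for the variation-norm Hilbert transforms along Lipschitz vector fields, arXiv:1610.05233.

\bibitem{GHLR} S. Guo, J. Hickman, V. Lie and J. Roos, Maximal operators and Hilbert transforms along variable non-flat homogeneous curves, Proc. Lond. Math. Soc. 115 (2017), 177--219.

\bibitem{K} G. A. Karagulyan, On unboundedness of maximal operators for directional Hilbert transforms, Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{LL1} M. Lacey and X. Li, Maximal theorems for the directional Hilbert transform on the plane, Trans. Amer. Math. Soc. 358 (2006), 4099--4117.

\bibitem{LL2} M. Lacey and X. Li, On a conjecture of E. M. Stein on the Hilbert transform on vector fields, Mem. Amer. Math. Soc. 205 (2010), no. 965.

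\bibitem{L1} V. Lie, The polynomial Carleson operator, Ann. of Math. 192 (2020), 47--163.

\bibitem{L2} V. Lie, A unified approach to three themes in harmonic analysis (1st part), arXiv:1902.03807.

\bibitem{LSY} N. Liu, L. Song and H. Yu, $L^p(\R^2)$-boundedness of Hilbert transforms and maximal functions along plane curves with two-variable coefficients, arXiv:2007.05356.

\bibitem{MR} G. Marletta and F. Ricci, Two-parameter maximal functions associated with homogeneous surfaces in $\R^n$, Studia Math. 130 (1998), 53--65.

\bibitem{OA} OpenAI, A uniform Hilbert transform estimate for Lipschitz directions, preprint, 2026, github.com/openai/math.

\bibitem{P} S. Petermichl, Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 455--460.

\bibitem{SW} E. M. Stein and G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.

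\bibitem{Z} J. Zahl, On maximal functions associated to families of curves in the plane, arXiv:2307.05894.

\bibitem{ZK} P. Zorin-Kranich, Maximal polynomial modulations of singular integrals, Adv. Math. 386 (2021), 107832.

\end{thebibliography}

\end{document}
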